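\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title[A sharp tail threshold for stable limit laws]{Stable limit laws for reaction-diffusion in an irregular random environment: a sharp tail threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which tails the stable fluctuations of reaction-diffusion in an i.i.d.\ random environment on $\Z^d$ are universal. Let $\beta$ be the lower limit of $\log\log(1/\mu(v(0)>x))/(\log x)^2$. If $d=2$ and $\beta=\infty$, or if $d\ge3$ and $\beta>2/\log d$, we prove stable limit laws of every index $\alpha\in(0,2)$ for every non-degenerate law of the branching rates. No continuity or regular variation is assumed, and the rates may be unbounded and integer valued. Both thresholds are optimal, and in $d=1$ even $\beta=\infty$ is not enough.
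\end{abstract}

\maketitle

\section{Introduction}

We prove stable limit laws for branching random walks in a random environment under a bound on the tail of the environment and no other assumption, and we find the optimal form of this bound. Particles perform independent simple random walks on $\Z^d$, and a particle at $x$ splits in two at rate $v(x)\ge0$, where the rates are i.i.d. In a fixed environment, the mean number $m(x,t)$ of descendants of a particle started at $x$ solves
\begin{equation}\label{pam}
\partial_t m=\kappa\Delta m+vm,\qquad m(x,0)=1,
\end{equation}
with $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Our object is the average
$$
m_L(t):=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}m(x,t),\qquad \Lambda_L:=[-L,L]^d\cap\Z^d .
$$

As the growth of $L=L(t)$ is increased, $m_L(t)$ passes from quenched to annealed behavior. For $\kappa=0$, Ben Arous, Bogachev and Molchanov \cite{bbm} found stable laws of all indices along this passage. For $\kappa>0$, Ben Arous, Molchanov and Ram\'\i rez located the law of large numbers and the central limit theorem in \cite{bmr1,bmr2}. In \cite{bmr3} they proved the stable limit law for Weibull rates, leaving double exponential tails for later work. G\"artner and Schnitzler \cite{gs} stated a stable limit theorem for unbounded rates with a convex $C^2$ logarithmic tail, and expected one for bounded rates; their proof is regarded as incomplete in \cite{bmr3}. Biskup and K\"onig \cite{bk} obtained Gumbel statistics for the top eigenvalues under a $C^1$ double exponential tail, and Kim, Kim and Yi \cite{kky} proved stable limits for white noise on the line.

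The stable and Gumbel limits in these works come from the local regularity of the law of the potential. Without it stability can fail. This happens for Bernoulli obstacles in $d=1$ \cite{bmr1} and for sums of lattice random products \cite{kab}.

Our main result is that, for $d\ge2$, the diffusion itself supplies the regularity as soon as $\mu(v(0)>x)$ decays faster than $\exp(-x^{\beta_d\log x})$, in the sense of Section \ref{results}. Here $\beta_2=\infty$ and $\beta_d=2/\log d$ for $d\ge3$, and these values cannot be lowered.

The constant can be guessed as follows. Near an isolated peak of height $h$, the sensitivity of the logarithm of the mass to $v(z)$ is about $th^{-2|z|}M(z)^2$, where $M(z)$ counts the shortest paths from the peak to $z$. The law of the mass is smoothed if many sites have a sensitivity of order one. Such sites lie at distance $k\approx\log t/(2\log h)\ge\frac\beta2\log h$. From one $\ell^1$ sphere to the next the sensitivity drops by $h^2$, while along a sphere it varies by about $d^{2k}$. So every order of magnitude occurs when $d^k>h$. In the plane each sphere gives only a bounded number of useful sites, and unboundedly many spheres are needed.

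The proof is spectral, and it does not use the shape of the high peaks. We take from \cite{bmr1,bmr3} the reduction to independent boxes and the use of finite-rank perturbations. The comparison of the second eigenvalue with its nodal domains is taken from \cite[Lemma 4.5]{bk}. Resampling a set of sites to spread out an eigenvalue is related to the free sites of Bourgain and Kenig \cite{bok} and to the deconcentration estimates of Sznitman \cite{sz}.

Section \ref{results} contains the statements. In Section \ref{peaks} we estimate the environments that produce a large mass. In Section \ref{sites} we find many weakly coupled sites of small influence, and in Section \ref{pert} we show that their effects add up. Section \ref{conv} proves the stable limit law and Section \ref{sharp} its sharpness. Standard tools are collected in the Appendix.

\section{Notations and results}\label{results}

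Replacing $(v,t)$ by $(v/\kappa,\kappa t)$, we take $\kappa=1$. Let $\mu$ be the law of the i.i.d.\ field $v\ge0$ and $\langle\cdot\rangle$ its expectation. We always assume that $v(0)$ is not constant. Put
$$
\Psi(x):=-\log\mu(v(0)>x),\qquad \beta:=\liminf_{x\to\infty}\frac{\log\Psi(x)}{(\log x)^2},
$$
so that $\beta=\infty$ if $v(0)$ is bounded. For $\alpha\in(0,2)$, let $S_\alpha$ be the totally asymmetric stable law with characteristic function
$$
w\mapsto\exp\int_0^\infty\big(e^{iwx}-1-iwx\,c_\alpha(x)\big)\frac{\alpha\,dx}{x^{\alpha+1}},
$$
where $c_\alpha(x)$ equals $0$, $\one_{x\le1}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. We say that the \emph{stable limit law of index $\alpha$} holds if there are deterministic $L(t)$, $A(t)$ and $s(t)>0$ such that, as $t\to\infty$,
\begin{equation}\label{law}
\frac{|\Lambda_L|\,(m_L(t)-A(t))}{s(t)}\ \Longrightarrow\ S_\alpha
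\end{equation}
and the left side has bounded absolute moments of every order $p<\alpha$.

Consider the following three hypotheses.
\begin{itemize}
\item[(a)] $d=2$ and $\beta=\infty$.
\item[(b)] $d\ge3$ and $\beta>2/\log d$.
\item[(c)] $d\ge1$, $\Psi$ is eventually $C^1$, and $x\Psi'(x)/\Psi(x)\to\rho\in(1,\infty)$.
\end{itemize}
Let $\varsigma=2$ under (a) or (b), and $\varsigma=2\rho/(\rho-1)$ under (c). Put $r:=\lceil t^\varsigma\rceil$ and let $l$ be the least odd integer above $t^{\varsigma+3}$. On the torus $\T:=(\Z/l\Z)^d$, let $\HH:=\Delta+v$ and let $Z:=(1,e^{t\HH}1)$ be the total mass. The function $u\mapsto u^\alpha\mu(Z\ge u)$ is upper semicontinuous and vanishes at $0$ and $\infty$. We let $s=s(t)$ be a point where it is maximal, and set
$$
h=h(t):=t^{-1}\log s,\qquad q=q(t):=\mu(Z\ge s).
$$
We call $h$ the \emph{scaling function}.

\begin{theorem}\label{main}
Assume (a), (b) or (c). Then the stable limit law holds for every $\alpha\in(0,2)$. One can take $s(t)=e^{th(t)}$ and $2L+1=n_0l$, where $n_0$ is the least odd integer above $q^{-1/d}$, with
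$$
A(t)=0\quad(\alpha<1),\qquad A(t)=\langle m(0,t)\rangle\quad(\alpha>1).
$$
For $\alpha=1$, $A(t)$ is the truncated mean (\ref{center}).
\end{theorem}

Cases (a) and (b) contain every law with $\Psi(x)\ge\exp(x^\epsilon)$ for some $\epsilon>0$ and large $x$, however irregular. Examples are the double exponential law, its integer part, and all bounded laws. Case (c) is the Weibull setting of \cite{bmr3}. We include it, with a short proof, to show that the same normalization works there.

\begin{theorem}\label{counter}
In each of the following cases there are an integer valued law and $\alpha_0<2$ such that the stable limit law fails for every $\alpha\in(\alpha_0,2)$:
\begin{itemize}
\item[(i)] $d=1$ and $\beta=\infty$;
\item[(ii)] $d=2$ and $\beta$ is finite but larger than any prescribed number;
\item[(iii)] $d\ge3$ and $\beta=2/\log d$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $\beta_0\in(0,\infty]$. The stable limit laws of all indices hold for all non-degenerate laws with $\beta\ge\beta_0$ if and only if $d=2$ and $\beta_0=\infty$, or $d\ge3$ and $\beta_0>2/\log d$.
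\end{corollary}

Theorem \ref{main} provides one scale $L(t)$ for each $\alpha$, and makes no claim about other scales. Theorem \ref{counter} excludes all choices of $L$, $A$ and $s$, and it uses the moment requirement in our definition.

Throughout, $t$ is large, and $c,C$ are positive constants that may change from line to line. We write $|\cdot|$ for the $\ell^1$ norm on $\Z^d$. For a vector $y$ of non-negative integers, $M(y):=|y|!/\prod_i y_i!$.

\section{High peak statistics}\label{peaks}

Let $\lambda=\lambda(v)>\lambda_2$ be the two largest eigenvalues of $\HH$. Let $\phi>0$ be the principal eigenfunction, with $\|\phi\|_2=1$, and put $\psi:=\sqrt t\,\phi$. Thus $\psi(x)^2$ is the derivative of $t\lambda$ with respect to $v(x)$. We have $e^{t\lambda}\le Z\le l^de^{t\lambda}$ and $Z\ge1$. The choice of $s$ therefore gives
\begin{equation}\label{potter}
\mu(Z\ge us)\le qu^{-\alpha}\quad(u>0),\qquad \mu(\lambda\ge h+x/t)\le qe^{-\alpha x}\quad(x\in\mathbb R).
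\end{equation}
Taking $u=1/s$, and using $\lambda\le\max v$, we get
\begin{equation}\label{qbounds}
e^{-2th}\le q\le l^de^{-\Psi(h-1)}.
\end{equation}

Until the end of Section \ref{levy} we assume (a) or (b), so that $l\sim t^5$. By (\ref{qbounds}), along any sequence on which $h\to\infty$,
\begin{equation}\label{th}
\liminf\ \log t/(\log h)^2\ge\beta .
\end{equation}
In particular $h\le t^{o(1)}$. Fix $0\le b_-<b_+$ such that each of $[0,b_-]$, $(b_-,b_+]$ and $[b_+,\infty)$ has positive probability. Call a site \emph{low} if $v\le b_-$ there. Put
$$
\theta:=\frac1{20d(d+1)},\quad \delta:=t^{2\theta-1},\quad E:=h+\delta,\quad \bar h:=E+2d .
$$
When $\lambda<E$, put $G:=(E-\HH)^{-1}$ and $g:=\bar hG$, so that $g(x,x)\ge1$.

An event is \emph{negligible} if its probability is $o(q)$. A potential is \emph{relevant} if $s/t\le Z\le st$; in that case $|\lambda-h|\le C(\log t)/t$. It is \emph{good} if it is relevant and lies outside the finitely many negligible events used in this section and the next.

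\begin{lemma}\label{flat}
Let $\bar v$ satisfy $\mu(v(0)>\bar v)\le e^{-t^{4\theta}}\le\mu(v(0)\ge\bar v)$. Partition $\T$ into boxes with sides between $t^{4\theta}$ and $2t^{4\theta}$. If $Z\ge s/t$, then either $\max v>\bar v$ or some box has no low site. Consequently $q\le\exp(-t^{4\theta}/2)$.
\end{lemma}

\begin{proof}
Let $R=\lceil t^{1/(2d)}\rceil$. With probability at least $\exp(-R^dt^{4\theta})$ we have $v\ge\bar v$ on a given cube of side $R$, and then $\lambda\ge\bar v-CR^{-2}$. By (\ref{potter}),
$$
\bar v-h\le CR^{-2}+CR^dt^{4\theta-1}\le Ct^{-1/(2d)} .
$$
Suppose that $\max v\le\bar v$ and that every box $Q$ has a low site $z$. Joining each site of $Q$ to $z$ by a path in $Q$ gives
$$
\sum_Qf^2\le 2|Q|f(z)^2+2|Q|\operatorname{diam}(Q)\sum_{\text{edges of }Q}|\nabla f|^2 .
$$
Since $\bar v\ge b_+$, it follows that $\lambda\le\bar v-ct^{-4\theta(d+1)}\le h-ct^{-1/(5d)}$. Hence $Z<s/t$. The bound on $q$ follows by a union bound.
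\end{proof}

\begin{lemma}\label{gap}
The event $\lambda_2\ge h-t^{3\theta-1}$ is negligible.
\end{lemma}

\begin{proof}
The positive and negative parts of a second eigenfunction have disjoint supports, and each has Rayleigh quotient at least $\lambda_2$. So if $\lambda_2\ge x$, the increasing event $\{\lambda\ge x\}$ occurs on two disjoint sets of sites. By the BK inequality and (\ref{potter}), the probability in question is at most $q^2\exp(4t^{3\theta})$. This is $o(q)$ by Lemma \ref{flat}.
\end{proof}

The next lemma says that an improbable value of the potential occurs only where it is needed.

\begin{lemma}\label{remove}
Let $b'=b'(t)$ be deterministic, with $\Psi(b')\ge(\log t)^2$. Outside a negligible event, if $v$ is relevant and $v(y)>b'$, then
$$
\psi(y)^2\ge\min\Big\{\frac t2,\frac{\Psi(b')}{10\bar h}\Big\},\qquad
\frac{\psi(y)^2}{G(y,y)}\ge\frac{\min\{\Psi(b'),t^{2\theta}\}}{10}.
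$$
\end{lemma}

\begin{proof}
We may assume $\Psi(b')<\infty$. Let $\lambda^y\le\lambda$ be the principal eigenvalue with a Dirichlet condition at $y$. It is independent of $v(y)$. By (\ref{potter}), the probability that some $y$ has $v(y)>b'$ and $\lambda^y\ge h-\Psi(b')/(4t)$ is at most $ql^de^{-\Psi(b')/2}=o(q)$. Outside this event, $t(\lambda-\lambda^y)\ge\Psi(b')/5$.

If $\phi(y)^2\le1/2$, the test function $\phi-\phi(y)\one_y$ gives $\lambda-\lambda^y\le2\bar h\phi(y)^2$. This proves the first bound.

For the second, put $\vartheta=\phi(y)^2/((E-\lambda)G(y,y))$. If $\vartheta\ge1/2$, then $\psi(y)^2/G(y,y)\ge t\delta/4$. Otherwise take $f=\phi-\phi(y)G(\cdot,y)/G(y,y)$. It vanishes at $y$, and
$$
(f,(E-\HH)f)=(E-\lambda)(1-\vartheta),\qquad \|f\|_2\ge(f,\phi)=1-\vartheta .
$$
Hence $E-\lambda^y\le(E-\lambda)/(1-\vartheta)$, which gives $\lambda-\lambda^y\le2\phi(y)^2/G(y,y)$.
\end{proof}

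\section{Sites of small influence}\label{sites}

Every sequence of times tending to infinity has a subsequence along which one of the following holds:
\begin{itemize}
\item[(A)] $h\to\infty$ and $\Psi(\sqrt h)\ge(\log t)^{40}$;
\item[(B)] $(\log\bar h)^2$ is $o(\log\log t)$ if $d=2$, and $O(\log\log t)$ if $d\ge3$.
\end{itemize}
Until the end of Section \ref{levy} we work along such a subsequence. Define
$$
\begin{array}{lll}
b:=\sqrt h,&\MM:=\{x:v(x)\le b\}&\text{in case (A)},\\[2pt]
b:=b_+,&\MM:=\{x:v(x)\le b,\ x+e_1\text{ is low}\}&\text{in case (B)}.
\end{array}
$$
In both cases $b\ge b_+$ and $b^2\le C\bar h$. For a set $S$, let $v^S:=\max\{v,b\one_S\}$, and let $\HH^S,G^S,g^S$ be the corresponding operators. Finally, put
$$
\zeta:=(\log t)^{-10},\qquad \hat g(x,z):=\Big(\frac{g(x,z)}{\max\{1,\psi(x)\}}-\zeta\Big)_+ .
$$

\begin{proposition}\label{many}
There are deterministic $\Theta\to\infty$ and $W_0\le\log t$, with $W_0/\Theta^K\to\infty$ for every $K$, such that every good $v$ satisfies the following.
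\begin{itemize}
\item[(i)] At least $W_0$ sites $x\in\MM$ have $\Theta^{-7}\le\psi(x)\le\Theta^{-5}$.
\item[(ii)] If $z\in\MM$ and $\psi(z)\le1$, then $\sum_{x\in\MM}\hat g(x,z)^2\le\Theta$.
\item[(iii)] If $S\subset\MM\cap\{\psi\le1\}$ consists of at most $\log t$ pairwise non-adjacent sites, then $\lambda(v^S)\le E-\delta/2$, and $g^S(z,z)\le\Theta$ for $z\in S$.
\end{itemize}
\end{proposition}

\subsection{High peaks: case (A)}
The following lemma is where the constant $2/\log d$ enters.

\begin{lemma}\label{geom}
There is a constant $C_0$ with the following property. For every fixed $N$, all large $t$, every good $v$ and every $a\in[1/h,1]$, at least $N$ sites satisfy $a/2\le\psi\le C_0a$.
\end{lemma}

\begin{proof}
\emph{Step 1: the outermost hyperplane.}
If $d=2$, take $\gamma=1/2$ and $\varkappa=10(N+1)$. If $d\ge3$, fix $\gamma\in(0,1/2]$ and $\varkappa$, independent of $N$, with $1/\log d<\varkappa<\beta(1-\gamma)^2/2$. Put $k=\lceil\varkappa\log h\rceil$, $\hat h=\lambda+2d$ and $f=\psi/a$. Lemma \ref{remove} with $b'=h^{1-\gamma}$, together with (\ref{th}), shows that
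\begin{equation}\label{slab}
f(x)\le\hat h^{k+N+1}\quad\Longrightarrow\quad v(x)\le h^{1-\gamma}.
\end{equation}
At a local maximum of $f$ we have $v\ge\lambda$, so $\{f\ge1\}$ is not empty. It has at most $th^2\le t^2$ sites. We can therefore label the hyperplanes $\Pi_j=\{x:\sum_i x_i\equiv j_0+j\}$ so that $\Pi_0$ meets $\{f\ge1\}$, while $f<1$ on $\Pi_j$ for $1\le j\le t$.

Let $\mathsf A$ be the adjacency operator. The equation $(\hat h-v)f=\mathsf Af$ gives
\begin{equation}\label{forward}
f(x+y)\ge\hat h^{-|y|}M(y)f(x)\qquad(y\in\mathbb N^d).
\end{equation}
Take $x\in\Pi_{-j}$ with $j\ge0$, and $|y|=j+1$. Choosing $y$ on an axis, and then $y$ with $M(y)$ maximal, we get
\begin{equation}\label{back}
f\le\hat h^{j+1}\quad\text{and}\quad f\le(j+2)^d(\hat h/d)^{j+1}\qquad\text{on }\Pi_{-j}.
\end{equation}
So (\ref{slab}) applies on $\Pi_j$ for $-k-N\le j\le t$. Iterating the eigenvalue equation $k$ times, we find for $x\in\Pi_{-j}$, $0\le j\le N$,
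\begin{equation}\label{words}
\sum_{y,y'}T_x(y,y')\le f(x)\le(1+o(1))\sum_{y,y'}T_x(y,y').
\end{equation}
Here $y,y'\in\mathbb N^d$ satisfy $|y|+|y'|=k$, and $T_x(y,y'):=\hat h^{-k}M(y,y')f(x-y+y')$.

The point $x-y+y'$ lies in $\Pi_{-j-k+2|y'|}$. By (\ref{back}), the terms with $|y'|=i$ add up to at most
$$
Ck^d\binom ki(\hat h/d)^{\max\{j+1-2i,\,1-k\}} .
$$
For $i>j$ the exponent is at most $-i/2$. Hence the terms with $|y'|>j$ contribute $o(1)$ in total. For the other terms,
\begin{equation}\label{term}
T_x(y,y')\le k^{C}\hat h^{j+1}d^{-k}M(y),
\end{equation}
where $C$ may depend on $N$. We shall also use the identity
\begin{equation}\label{swap}
T_{x+e_1-e_2}(y+e_1-e_2,y')=\frac{y_2}{y_1+1}\,T_x(y,y')\qquad(y_2\ge1).
\end{equation}

\emph{Step 2: $d=2$.}
Follow an increasing path from a site of $\Pi_0\cap\{f\ge1\}$ to a local maximum of $f$. It cannot enter $\Pi_1$, and by (\ref{slab}) it cannot end in $\Pi_{-j}$ with $0\le j\le N$. So each of these $N+1$ cycles meets $\{f\ge1\}$, and therefore contains a site $x$ with $f(x)\ge1>f(x+e_1-e_2)$.

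By (\ref{term}) and Hoeffding's inequality, the remaining terms with $y_2<k/4$ contribute at most $k^C\hat h^{N+1}e^{-k/9}=o(1)$ to $f(x)$. So (\ref{words}) and (\ref{swap}) give $1>\frac14((1-o(1))f(x)-o(1))$. Thus $1\le f(x)\le5$.

\emph{Step 3: $d\ge3$.}
Choose $z\in\Pi_0$ with $f(z)\ge1$ such that $f<1$ on $\{x\in\Pi_0:x_1=z_1+1\}$. Let $x\in\Pi_0$ with $x_1=z_1$. Only the terms $T_x(y):=T_x(y,0)$ matter. Put $m=k-y_1$. Since $\varkappa\log d>1$, (\ref{term}) shows that for some constant $\eta>0$ the terms with $m<\eta k$ contribute $o(1)$.

For $m\ge\eta k$, let $y^*$ maximize $M$ subject to $|y^*|=k$ and $y^*_1=y_1+1$. Then $M(y^*)\ge k^{-C}\binom km(d-1)^m$. Since $f(x-y+y^*)<1$, (\ref{forward}) gives
$$
T_x(y)\le M(y)/M(y^*)\le k^C(d-1)^{-m}M(y_2,\dots,y_d).
$$
By Hoeffding's inequality, we may thus restrict (\ref{words}), with an error $o(1)$, to those $y$ for which $m\ge\eta k$ and $|y_i-m/(d-1)|\le k^{2/3}$ for all $i\ge2$.

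Such $y$ have $y_2\ge\eta k/d$. So (\ref{swap}) and $f(x+e_1-e_2)<1$ give $f(x)\le2d/\eta$. They also satisfy $M(y+i(e_2-e_3))=(1+o(1))M(y)$ for $0\le i\le N$. Hence $f(z+i(e_2-e_3))\ge(1-o(1))f(z)-o(1)\ge1/2$ for these $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many} in case (A)]
Let $W_0\le\min\{h,\log t\}$ be an integer tending to infinity so slowly that Lemma \ref{geom} holds with $N=W_0$. Put $\Theta=\log W_0$. By Lemma \ref{remove} with $b'=b$, every site with $\psi\le1$ belongs to $\MM$. Taking $a=\Theta^{-6}$ proves (i).

Let $\Psi_1=\min\{\Psi(b),t^{2\theta}\}$. Then $\Psi_1\ge h^2(\log t)^{20}$. For $y,y'\notin\MM$, Lemma \ref{remove} and the Cauchy--Schwarz inequality give $G(y,y')\le10\psi(y)\psi(y')/\Psi_1$. Let $G_\MM$ be the Dirichlet resolvent on $\MM$, and put $\omega_x(y)=\sum_{w\in\MM,\,w\sim y}G_\MM(x,w)$. For $x,z\in\MM$, block inversion gives
$$
G(x,z)=G_\MM(x,z)+\sum_{y,y'\notin\MM}\omega_x(y)G(y,y')\omega_z(y').
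$$
Since $(E-\HH)\psi\ge0$, we have $\sum_{y\notin\MM}\omega_x(y)\psi(y)\le\psi(x)$. Therefore
$$
g(x,z)\le\bar hG_\MM(x,z)+\zeta\psi(x)\psi(z),\qquad \|\bar hG_\MM\|\le\bar h/(E-b)\le2 .
$$
This proves (ii). It also gives $\|\one_Sg\one_S\|\le3$ for $S$ as in (iii). By (F2) of the Appendix, $b\one_S\le\frac15(E-\HH)$. So $E-\HH^S\ge\frac45(E-\HH)$, which proves (iii).
\end{proof}

\subsection{Wide peaks: case (B)}
Put
$$
R=\lceil(\log\log t)^{1/d}\rceil,\quad \Theta=\bar h^{4dR},\quad W_0=\sqrt{\log t},\quad k_0=\Big\lfloor\frac{\theta\log t}{2R\log\bar h}\Big\rfloor .
$$
By (B), we have $\log\Theta=o(\log\log t)$, $k_0\ge2W_0$ and $k_0R^d/\log t\to\infty$.

\begin{proof}[Proof of Proposition \ref{many} in case (B)]
\emph{Parts (ii) and (iii).}
For a fixed set $D$, Harris' inequality gives
$$
\mu(\lambda(v^D)>x)\,\mu(v(0)\ge b)^{|D|}\le\mu(\lambda>x).
$$
By (\ref{potter}) and a union bound, outside a negligible event we have $\lambda(v^D)\le E-\delta/2$ for all $D$ with $|D|\le2t^\theta$.

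Let $D\subset\MM$, and let $S$ be disjoint from $D+e_1$, both with at most $t^\theta$ sites. The sites of $D+e_1$ are low, so $(b_+-b_-)\one_{D+e_1}\le E-\HH^S$. By (F2), and (F1) applied in both variables,
$$
\sum_{x\in D}g^S(x,z)^2\le\bar h^6/(b_+-b_-)^2\le\Theta\qquad(z\in D).
$$
The choice $D=S$ gives (iii). The choice $S=\emptyset$ shows first that at most $1+\Theta\zeta^{-2}$ sites $x\in\MM$ have $g(x,z)>\zeta$. Taking these sites and $z$ as $D$ then gives (ii).

\emph{Part (i).}
Take a product partition of $\T$ into blocks with sides between $R$ and $2R$. A block is \emph{cold} if $\psi\le\Theta^{-5}$ on it, and \emph{hot} otherwise. It is \emph{empty} if it contains no pair $x,x+e_1$ of low sites.

Let $D$ be a fixed union of blocks. They are all empty with probability at most $e^{-c|D|}$. If they are all cold and $v$ is relevant, then (F4) and $v\le\bar h$ give
$$
\lambda(v\one_{D^c})\ge h-(C\log t+\Theta^{-9}|D|)/t .
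$$
This event is independent of $v|_D$. By (\ref{potter}), the probability that $v$ is relevant and all the blocks of $D$ are cold and empty is at most $qt^Ce^{-c|D|/2}$. There are at most $l^dC^k$ families of $k$ blocks that are $*$-connected, and each has $2^k$ subfamilies. So, for good $v$,
\begin{equation}\label{peierls}
\text{every $*$-connected family of $k\ge k_0$ cold blocks has at most $k/2$ empty ones.}
\end{equation}

We claim that some two-dimensional layer of blocks contains a connected hot cluster that meets $k_0$ consecutive rows or columns. We use Lemma \ref{flat}.

If $v(y)>\bar v$ for some $y$, then Lemma \ref{remove} gives $\psi(y)^2\ge t^{3\theta}$. By (F1), $\psi\ge1$ within distance $2Rk_0$ of $y$, and the claim follows.

Otherwise, some box of side at least $t^{4\theta}$ has no low site. It contains a $k_0\times k_0$ square of empty blocks. By (\ref{peierls}) this square has no cold $*$-crossing, so it has a hot crossing in the other direction. This proves the claim.

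The cluster has at most $t\Theta^{10}$ blocks, because $\sum\psi^2=t$. So it does not wind around the torus. Its external boundary in the layer is a $*$-connected family of at least $k_0$ cold blocks. Each of them is adjacent to a hot block, so that $\Theta^{-6}\le\psi\le\Theta^{-5}$ on it by (F1). By (\ref{peierls}), at least $k_0/2$ of them contain a site of $\MM$.
\end{proof}

\section{Finite-rank perturbation at a random set of sites}\label{pert}

We now select some of the sites given by Proposition \ref{many}. The rule must hardly depend on the potential at the selected sites. We base it on the ratio $\psi(x)/g(x,x)$, which is almost independent of $v(x)$. Note that every factor $\Theta^C$ is smaller than any fixed positive power of $W_0$ or of $\log t$.

Let $F_0$ vanish outside $(\Theta^{-9},\Theta^{-4})$, equal $1$ on $[\Theta^{-8},\Theta^{-5}]$, and be linear in between. Put $F:=e^{1-1/F_0}$. For all $u,u'$,
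\begin{equation}\label{cutoff}
|F(u')-F(u)|\le\Theta^C\big(|u'-u|-(\log t)^{-9}\big)_++\frac{F(u)}{\log t}+t^{-10d}.
\end{equation}
Indeed, $F_0$ and $F$ have Lipschitz constant at most $\Theta^C$. Suppose $|u'-u|\le(\log t)^{-9}$. If $F_0(u)\ge(\log t)^{-2}$, then $1/F_0$ changes by at most $(\log t)^{-4}$. Otherwise both values of $F$ are at most $e^{1-(\log t)^2/2}$.

When $\lambda<E$, define
$$
\xi(x):=\min\Big\{\frac{\psi(x)}{\min\{g(x,x),\Theta\}},\frac1\Theta\Big\},\qquad
\chi(x):=\one_\MM(x)F(\xi(x)),\qquad W:=\sum_x\chi(x)^2 .
$$
Let $n:=\lceil\Theta^{39}\rceil$. For $S=(z_1,\dots,z_n)$, put $\pi(v,S):=\prod_i(\chi(z_i)^2/W)$. We set $\pi=0$ if $\lambda\ge E$ or $W=0$.

If the $z_i$ are distinct, the \emph{fibre} of $(v,S)$ is the set of potentials that agree with $v$ off $S$ and have values in $[0,b]$ on $S$. On a fibre, let $f_i(y)$ be the increase of $t\lambda$ when the value at $z_i$ goes from $0$ to $y$, the other values on $S$ being $0$.

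\begin{proposition}\label{fibre}
There is $\varepsilon_t\to0$ such that, for every good $v$, with $\pi(v,\cdot)$-probability at least $1-\varepsilon_t$, the sites $z_i$ are distinct and the fibre is \emph{regular}, in the following sense.
\begin{itemize}
\item[(R1)] As $v'$ runs through the fibre, $\log\pi(v',S)$ varies by at most $\varepsilon_t$.
\item[(R2)] The same is true of $\log Z(v')-\sum_if_i(v'(z_i))$.
\item[(R3)] For each $i$, $\min f_i'\ge\Theta^{-19}$ and $\max f_i'\le\min\{4\Theta^{-6},16\Theta^2\min f_i'\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the three parts (i)--(iii) of Proposition \ref{many}. By (i), $W\ge W_0$. If $\chi(z)>0$, then $\Theta^{-9}<\psi(z)<\Theta^{-3}$. By (iii) we then have $g(z,z)\le\Theta$, so that $\xi(z)=\psi(z)/g(z,z)$.

\emph{Step 1: a typical sample.}
Let $\mathbf E$ be the expectation under $\pi(v,\cdot)$. If $\chi(z)>0$, then (ii) and the Cauchy--Schwarz inequality give
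$$
\mathbf E\big[\hat g(z_1,z)/\chi(z_1)\big]=W^{-1}\sum_x\chi(x)\hat g(x,z)\le\sqrt{\Theta/W}.
$$
Hence $U(x):=\mathbf E[g(x,z_1)]$ satisfies $U\le\zeta+\sqrt{\Theta/W}\le\Theta^CW_0^{-1/2}\psi$ on $\{\chi>0\}$. Off this set, $(E-\HH)U=0\le(E-\HH)\psi$. By the maximum principle, $U\le\Theta^CW_0^{-1/2}\psi$ everywhere.

Put $\varepsilon=W_0^{-1/4}$. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{typical}
\hat g(z_i,z_j)\le\varepsilon\chi(z_i)\quad(i\ne j),\qquad \sum_xg(x,z_i)\le\varepsilon\|\psi\|_1 .
\end{equation}
With probability at least $1-Cn^2/W$, the $z_i$ are also distinct and non-adjacent, and $\chi(z_i)\ge t^{-5d}$. Fix a sample with all these properties, and put
$$
\RR(x):=\sum_{y\in S\setminus\{x\}}g(x,y).
$$
Then $\RR(z_i)\le2n\varepsilon$. Primes will refer to an arbitrary potential $v'$ of the fibre.

\emph{Step 2: the resolvent and the gap.}
Since $v'\le v^S$, we have $g'\le g^S$ entrywise. By (iii), $g^S\le\Theta$ on $S\times S$. With $w=(v^S-v)/\bar h\le C$, the resolvent identity reads $g^S=g+gwg^S$. Hence, for all $x\in\T$ and $z\in S$,
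\begin{equation}\label{green1}
g'(x,z)\le\Theta^C\sum_{y\in S}g(x,y).
\end{equation}
For $x\in S$, the same identity gives $1-g(x,x)w(x)\ge g(x,x)/g^S(x,x)\ge1/\Theta$. Moving the term $y=x$ of the identity to the left side, we obtain for all $x\in\T$
\begin{equation}\label{green2}
g'(x,z)\le\Theta^C\RR(x)\qquad(z\in S\setminus\{x\}).
\end{equation}

By (F2), $b\one_S\le Cn\Theta(E-\HH^S)$. So $E-\HH\le\Theta^C(E-\HH^S)\le\Theta^C(E-\HH')$. Lemma \ref{gap} now gives $E-\lambda_2'\ge t^{3\theta-1}\Theta^{-C}$. Also $\lambda'\ge\lambda-nb/t$ by (F4). With (iii), we conclude that
\begin{equation}\label{gap2}
\delta/2\le E-\lambda'\le2\delta,\qquad \lambda'-\lambda_2'\ge\varpi:=t^{3\theta-1}/\log t .
\end{equation}

\emph{Step 3: the eigenfunction.}
Let $G^\perp$ be the reduced resolvent of $\HH'$ at $\lambda'$, and let $P$ be the projection on $\phi'$. Then $G^\perp=\int_0^\infty(e^{u(\HH'-\lambda')}-P)\,du$. Cut the integral at $T=(\log t)^2/\varpi$. The rest has entries at most $t^{-20d}$. Since $T\delta\to0$, we have $\int_0^Te^{u(\HH'-\lambda')}du\le2G'$ entrywise. Also $T/t\le t^{-2\theta}$. Writing $\partial_z$ for the derivative in $v'(z)$, we get from (F3)
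\begin{equation}\label{deriv}
|\partial_z\psi'(x)|\le\psi'(z)\big(2g'(x,z)/\bar h+t^{-2\theta}\psi'(x)\psi'(z)+t^{-20d}\big).
\end{equation}
On the diagonal there is a cancellation. By (F3), the eigenfunction expansion and (\ref{gap2}), for $z\in S$,
\begin{equation}\label{diag}
\Big|\partial_z\log\frac{\psi'(z)}{g'(z,z)}\Big|=|G^\perp(z,z)-G'(z,z)|\le\frac{2\delta}{\varpi}G'(z,z)+\frac{2\psi'(z)^2}{t\delta}.
\end{equation}

Move along the segment from $v$ to $v'$, as long as $\Theta^{-10}\le\psi'\le1$ on $S$. The right side of (\ref{diag}) is then at most $t^{-\theta/2}$. For distinct $x,z\in S$, (\ref{green2}), (\ref{deriv}) and (F3) give
\begin{equation}\label{cross}
|\partial_z\log\psi'(x)|+|\partial_z\log g'(x,x)|\le\Theta^C\big(\RR(x)/\bar h+t^{-2\theta}\big).
\end{equation}
Since $b\le C\bar h$ and $b\le t^{o(1)}$, integration yields
\begin{equation}\label{self}
\Big|\log\frac{\psi'(x)}{g'(x,x)}-\log\xi(x)\Big|\le\Theta^C\big(\RR(x)+t^{-\theta/3}\big)=o(1)\qquad(x\in S).
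\end{equation}
So $\psi'(z_i)$ stays in $[\xi(z_i)/2,\,2\Theta\xi(z_i)]$, which lies in the interior of $[\Theta^{-10},1]$. By continuity these estimates hold on the whole fibre. As $f_i'$ is a value of $\psi'(z_i)^2$, this proves (R3).

Integrating (\ref{deriv}) with the help of (\ref{green1}), we also get, for all $x$,
\begin{equation}\label{global}
|\psi'(x)-\psi(x)|\le\Theta^C\sum_{y\in S}g(x,y)+t^{-\theta}\psi(x)+t^{-19d}.
\end{equation}

\emph{Step 4: proof of (R2).}
Summing (\ref{global}) over $x$ and using (\ref{typical}), we get $\|\phi'\|_1=(1+o(1))\|\phi\|_1$. By (\ref{gap2}), $Z(v')=(1+o(1))\|\phi'\|_1^2e^{t\lambda'}$. By (\ref{cross}), the derivative $\partial_{z_i}(t\lambda')=\psi'(z_i)^2$ differs from $f_i'(v'(z_i))$ by at most $\Theta^Cb(\varepsilon/\bar h+t^{-2\theta})$. So $t\lambda'-\sum_if_i(v'(z_i))$ varies by at most $\Theta^Cb^2(\varepsilon/\bar h+t^{-2\theta})$. This is $o(1)$, because $b^2\le C\bar h$.

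\emph{Step 5: proof of (R1).}
We claim that, for all $x$,
$$
|\xi'(x)-\xi(x)|\le\Theta^C\Big(\frac{\RR(x)}{\max\{1,\psi(x)\}}+t^{-\theta/3}\Big).
$$
For $x\in S$ this follows from (\ref{self}). If $x\notin S$ and $\psi(x)\le1$, use (\ref{global}) and the bound $|g'(x,x)-g(x,x)|\le\Theta^C\RR(x)^2$, which comes from (F3) and (\ref{green2}). If $\psi(x)>1$, then $\xi(x)=1/\Theta$ and $\xi'(x)\ge\min\{\psi'(x),1\}/\Theta$, so that (\ref{global}) suffices.

Since $\Theta^C(n\zeta+t^{-\theta/3})\le(\log t)^{-9}$, the claim and (\ref{cutoff}) give
$$
|F(\xi'(x))-F(\xi(x))|\le\Theta^C\sum_{y\in S\setminus\{x\}}\hat g(x,y)+\frac{F(\xi(x))}{\log t}+t^{-10d}.
$$
The sets $\MM'$ and $\MM$ both contain $S$, and they differ in at most $n$ sites. At $x=z_i$, (\ref{typical}) gives $|\chi'(z_i)/\chi(z_i)-1|\le\Theta^C\varepsilon$. Taking $\ell^2(\MM)$ norms and using (ii), we get $|\sqrt{W'}-\sqrt W|\le\Theta^C+\sqrt W/\log t$. Hence $|\log(\pi(v',S)/\pi(v,S))|\le\Theta^C\varepsilon=o(1)$.
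\end{proof}

\section{Convergence to stable laws}\label{conv}

The main step is the following ratio limit.

\begin{proposition}\label{ratio}
Under (a), (b) or (c), $\mu(Z\ge us)/q\to u^{-\alpha}$ for every $u>0$. Moreover, $q$ tends to zero faster than any power of $t$.
\end{proposition}

\subsection{The L\'evy--Khintchine spectral function in cases (a) and (b)}\label{levy}
The bound on $q$ is in Lemma \ref{flat}. Consider the measures
$$
\nu_t(dy):=q^{-1}e^{\alpha y}\,\mu(\log(Z/s)\in dy).
$$
By (\ref{potter}), $\nu_t([y,y+1])\le e^\alpha$ for all $y$. Let $\nu$ be a vague limit along a subsequence on which (A) or (B) holds. We show that $\nu$ is a multiple of Lebesgue measure.

Restrict the measure $\mu(dv)\pi(v,S)$ to the regular fibres. Its $v$-marginal is at most $\mu$. On the good potentials it is at least $(1-\varepsilon_t)\mu$, by Proposition \ref{fibre}. The other potentials are irrelevant or form a negligible event. So using this marginal in place of $\mu$ does not change the vague limit.

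On each regular fibre $\omega$, replace $\pi$ by a constant, and $\log Z$ by a constant plus $\sum_if_i$. By (R1) and (R2), this changes weights by a factor $1+o(1)$ and positions by $o(1)$. We obtain measures $\nu_t^*\to\nu$ with $\nu_t^*([y,y+1])\le C$ for all $y$. Each $\nu_t^*$ is a positive mixture, over $\omega$, of translates of the laws of $X_1+\dots+X_n$. Here the $X_i=f_i(V_i)$ are independent, and the law of $V_i$ is that of $v(0)$ reweighted by $e^{\alpha f_i}\one_{[0,b]}$.

By (R3), the $V_i$ have uniformly bounded moments and variances bounded below. Therefore
$$
c\Theta^{-38}\le\operatorname{Var}X_i\le C\Theta^{-12},\qquad
\mathrm E|X_i-\mathrm EX_i|^3\le C\Theta^{-2}\operatorname{Var}X_i .
$$
In particular the total variance is at least $c\Theta$. Fix $\sigma\ge1$, and stop the sum as soon as its variance reaches $\sigma^2$. Let $\Gamma_\omega$ be the centered law of the stopped sum. By Lyapunov's theorem, $\Gamma_\omega$ converges to the centered normal law $\Gamma$ of variance $\sigma^2$, uniformly in $\omega$.

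We can write $\nu_t^*=\int\varrho_\omega*\Gamma_\omega\,d\omega$ with positive measures $\varrho_\omega$. Put $\varrho_t=\int\varrho_\omega\,d\omega$. Since $\Gamma_\omega([-2\sigma,2\sigma])\ge1/2$,
$$
\varrho_t([y,y+\sigma])\le2\nu_t^*([y-2\sigma,y+3\sigma])\le C\sigma ,
$$
with $C$ independent of $\sigma$. Let $\varphi$ be continuous with compact support. The functions $\varphi*\Gamma_\omega$ converge locally uniformly to $\varphi*\Gamma$. By Chebyshev's inequality they are $O(y^{-2})$, uniformly in $\omega$. Hence $\nu=\varrho*\Gamma$, where $\varrho$ is a vague limit point of $\varrho_t$. It follows that $\nu$ has a density with Lipschitz constant at most $C/\sigma$. As $\sigma$ is arbitrary, this density is a constant $c_0$.

The first bound in (\ref{potter}) prevents any loss of mass at $+\infty$. So, along the subsequence,
$$
\mu(Z\ge us)/q\to\int_{\log u}^\infty c_0e^{-\alpha y}\,dy=\frac{c_0}\alpha\, u^{-\alpha}.
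$$
The choice $u=1$ gives $c_0=\alpha$. This proves Proposition \ref{ratio} under (a) or (b).

\subsection{The Weibull case (c)}
Here the peak itself does the smoothing, as in \cite{bmr3}. Since $\lambda\ge\max v-2d$, (\ref{potter}) gives $\Psi(h+2d+1)\ge\alpha t$. Also $q\ge e^{-\Psi(h+2d)}$. With (\ref{qbounds}), we get $\log(1/q)\sim\Psi(h)\ge ct$.

Fix $\eta\in(0,1)$ with $2(1-\eta)^\rho>1$. The event that two sites exceed $(1-\eta)h$ has probability $o(q)$. Outside it, for fixed $x$, the event $Z\ge e^xs$ requires a site $y$ with $v(y)\ge h-1$, all other values being at most $(1-\eta)h$. For such potentials, $\|\phi-\one_y\|_1=O(1/h)$ and $\lambda_2\le(1-\eta)h$. Hence $\log Z=t\lambda+o(1)$ and $\partial_y\lambda=1+o(1)$.

Given the other values, the threshold for $v(y)$ is therefore $\vartheta+(x+o(1))/t$, where $\vartheta\in[h,h+2d]$ is the value that makes $\lambda=h$. Since $\Psi'\sim\Psi'(h)$ on $[h-1,h+2d+1]$, comparison with $x=0$ gives
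$$
\mu(Z\ge e^xs)=(1+o(1))\,q\exp\{-(x+o(1))\Psi'(h)/t\}+o(q).
$$
Now (\ref{potter}) at $x=-1$ and $x=1$ forces $\Psi'(h)/t\to\alpha$. This completes the proof of Proposition \ref{ratio}.

\subsection{Mesoscopic scales}
Let $\tilde m_R(x,t)$ be the Feynman--Kac expectation for $m(x,t)$, restricted to walks that stay within $\ell^\infty$ distance $R$ of $x$. Put $H(t)=\log\langle e^{tv(0)}\rangle$. Our hypotheses and (\ref{qbounds}) give $H(3t)=o(r)$ and $\log(1/q)=o(r)$. By Jensen's inequality and the Poisson bound on the number of jumps, for $R\ge r$,
\begin{equation}\label{trunc}
\langle|m(x,t)-\tilde m_R(x,t)|^3\rangle\le e^{H(3t)}(2det/R)^R\le e^{-6R}.
\end{equation}
The same holds on $\T$. Since $|\Lambda_L|e^{-2r}\to0$ and $s\ge1$, we may replace $m$ by $\tilde m_r$ in (\ref{law}). Write $Z_D:=\sum_{x\in D}\tilde m_r(x,t)$.

Divide $\Lambda_L$ into $n_0^d\sim1/q$ cubes of side $l$. In each of them take the central cube $B$ of side $l-2r$, which we call a main box. The masses $Z_B$ are i.i.d. We can realize $Z_B$ on $\T$, with $Z_B\le Z$.

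On $\T$, the mass outside a translate of $B$, averaged over all translates, is at most $(2dr/l)Z$. By translation invariance, Markov's inequality and (\ref{trunc}), for $\eta>0$,
$$
\mu\big(Z\ge us,\ Z_B<(1-\eta)Z-1\big)\le\frac{2dr}{\eta l}\,\mu(Z\ge us)+o(q)=o(q).
$$
With Proposition \ref{ratio} and (\ref{potter}), this yields
\begin{equation}\label{box}
n_0^d\,\mu(Z_B\ge us)\to u^{-\alpha},\qquad n_0^d\,\mu(Z_B\ge us)\le2u^{-\alpha}\quad(u>0).
\end{equation}

Cut the rest of $\Lambda_L$ by a grid of mesh $r$. This gives at most $Cq^{-1}(l/r)^{d-1}$ strip cells $D$, which split into $4^d$ classes with independent masses. The torus contains $c(l/r)^d$ independent copies of each $Z_D$, all bounded by $Z$. So (\ref{potter}) gives
\begin{equation}\label{strip}
\sum_D\mu(Z_D\ge us)\le C\frac rl\,u^{-\alpha}\qquad\text{for }u\ge u_0:=(2q)^{1/\alpha}.
\end{equation}

\subsection{Conclusion}
Center each main box and each strip cell $D$ by $\langle Z_Dc_\alpha(Z_D/s)\rangle$. For $\alpha=1$ this amounts to
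\begin{equation}\label{center}
A(t):=|\Lambda_L|^{-1}\sum_D\langle Z_D;\,Z_D\le s\rangle ,
\end{equation}
where the sum runs over the main boxes and the strip cells. For $\alpha\ne1$ it gives the centering of Theorem \ref{main}, up to the error in (\ref{trunc}).

By (\ref{box}) and criterion (F6), the centered sum over the main boxes, divided by $s$, converges to $S_\alpha$. It has bounded moments of every order $p<\alpha$.

The number of strip cells is at most $Cl^d/q$. Its product with $u_0^2$ tends to zero, and so does its product with $u_0$ if $\alpha<1$. Hence (\ref{strip}) gives, for $p<\alpha$,
$$
\sum_D\langle Z_D^2;Z_D\le s\rangle=o(s^2),\qquad \sum_D\langle Z_D^p;Z_D>s\rangle=o(s^p).
$$
For $\alpha<1$ it also gives $\sum_D\langle Z_D;Z_D\le s\rangle=o(s)$. We apply (F5) within each class. The centered strip sum divided by $s$ then tends to zero in $L^p$. This proves Theorem \ref{main}. \qed

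\section{Failure of the stable limit law at the threshold}\label{sharp}

We prove Theorem \ref{counter} with a lacunary law. At suitable times the mass comes from isolated peaks, and only boundedly many sites around a peak have an influence of order one. For $z\in\Z^d$ we write $M(z)=M(|z_1|,\dots,|z_d|)$.

\subsection{Choice of heights and times}
For large $n$, define a height $a=a^{(n)}$ and a time $t=t^{(n)}$ by
$$
\begin{array}{lll}
d=1:&a=2^n,&t=a^{2n^2+1};\\[2pt]
d=2:&a=4^n,&t=a^{2r_0},\quad r_0=(2m+1)n;\\[2pt]
d\ge3:&a=d^n,&t=a^{2(n-k)}d^k,\quad k=\lceil n^{2/3}\rceil .
\end{array}
$$
Here $m\ge1$ is an arbitrary fixed integer. The ratio $\log t/(\log a)^2$ tends to $\infty$, $(2m+1)/\log2$ and $2/\log d$, respectively. Put $w^{(n)}(z):=ta^{-2|z|}M(z)^2$.

\begin{lemma}\label{sparse}
There is $C_1$ such that, for large $n$, each interval $[u,eu]\subset[e^{-\sqrt n},e^{\sqrt n}]$ contains $w^{(n)}(z)$ for at most $C_1$ sites $z$.
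\end{lemma}

\begin{proof}
For $d=1$ the values are odd powers of $a$. For $d\ge3$ they are at least $d^k$ if $|z|\le n-k$. They are at most $d^{2-k}$ otherwise, because $M(z)\le d^{|z|}$. So in these two cases the interval contains no value.

For $d=2$ and $|z|=r_0+j$, we have $\sqrt{w^{(n)}(z)}=4^{-nj}\binom{r_0+j}{|z_1|}$. This lies in $[2^{-n/2},2^{n/2}]$ only if $0\le j\le m$ and the binomial coefficient is at most $2^{r_0-n/2}$. In that case $|z_1|/(r_0+j)$ is bounded away from $1/2$. Consecutive binomial coefficients then differ by a factor of at least $1+c$, with $c$ depending only on $m$.
\end{proof}

Fix $\eta=1/(7C_1+7)$, and put $a_0=c_0=0$. We construct the law inductively, starting from the set $\mathcal I_0$ of all large integers. At stage $j\ge1$, choose $n_j\in\mathcal I_{j-1}$ with $n_j\ge c_{j-1}$, and set $a_j=a^{(n_j)}$ and $t_j=t^{(n_j)}$. By Lemma \ref{sparse} and the pigeonhole principle, there are $\tau_j\in[t_j/\sqrt{a_j},\,et_j/\sqrt{a_j}]$ and an infinite set $\mathcal I_j\subset\mathcal I_{j-1}$ such that
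\begin{equation}\label{avoid}
\big|\log\big(2w^{(n)}(z)/\tau_j\big)\big|>3\eta\qquad\text{for all $z$ and all }n\in\mathcal I_j .
\end{equation}
Put $c_j=c_{j-1}+\tau_j(a_j-a_{j-1})$, which is of order $t_j\sqrt{a_j}$.

Let $v(0)$ take the value $a_j$ with probability $\mu_j$ proportional to $e^{-c_j}$. Then $\Psi=c_j+O(1)$ on $[a_{j-1},a_j)$. So $\beta=\lim\log t_j/(\log a_j)^2$ has the required value.

\subsection{Moments of the mass of a box}
Let $k\to\infty$, and write $t=t_k$, $a=a_k$, $n=n_k$, $w=w^{(n)}$ and $r=\lceil t^2\rceil$. Put $p_0=2e^{-\eta}$ and $p_1=2e^\eta$.

For $z\ne0$, let $j(z)$ be the largest $j\in[1,k-1]$ with $\tau_j<2w(z)$, or $0$ if there is none. Define a potential on $\Z^d$ by $v^*(0)=a$ and $v^*(z)=a_{j(z)}$. It vanishes for $|z|>n^3$. Let $\pi_*$ be the probability that $v=v^*$ on the support of $v^*$, and put $\Xi=e^{t\lambda(v^*)}$, where $\lambda$ now denotes the top of the spectrum on $\Z^d$. Then
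$$
\log\pi_*=-c_k+o(t),\qquad \log\Xi=ta+O(t),\qquad t\ll c_k\ll ta .
$$

\begin{lemma}\label{moments}
Uniformly in $p\in[p_0,p_1]$ and in boxes $B$ with sides at most $2r$,
$$
\langle Z_B^p\rangle\le Cr^d\pi_*\Xi^p,\qquad \operatorname{Var}Z_B\ge c|B|\pi_*\Xi^2 .
$$
\end{lemma}

\begin{proof}
Consider a potential with $v(0)=a$ and $0\le v\le a_{k-1}$ elsewhere. The eigenvalue equation gives $\phi(z)\le(4d/a)^{|z|}$. Expand $\phi(z)/\phi(0)$ over paths from $z$ to $0$. There are $M(z)$ paths of length $|z|$, and at most $M(z)\binom{|z|+i}{i}(2d)^i$ of length $|z|+i$. Since $n^3a_{k-1}/a\to0$, we get $t\phi(z)^2=(1+o(1))w(z)$, uniformly in such potentials and in $|z|\le n^3$. Integrating along the segment from $v^*$ to $v$,
$$
t\lambda(v)-t\lambda(v^*)=o(1)+\sum_{0<|z|\le n^3}(1+o(1))\,w(z)\big(v(z)-v^*(z)\big).
$$

Let the $v(z)$, $z\ne0$, be independent and conditioned to be at most $a_{k-1}$. The conditioning costs only a factor $1+o(1)$ on $\{|z|\le n^3\}$. Bounding each $o(1)$ by its worst value, we bound $\langle e^{pt\lambda}\rangle$ by $C\Xi^p$ times a product over sites.

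If $j(z)=0$, the factor of $z$ is at most $1+Cw(z)$. If $j=j(z)\ge1$, then by (\ref{avoid}) the number $(1+o(1))pw(z)$ exceeds $e^\eta\tau_j$, and it is less than $e^{-\eta}\tau_{j+1}$ when $j<k-1$. The $\tau_i$ are the successive slopes of $a_i\mapsto c_i$. So the atom $a_j$ dominates, and the factor of $z$ is at most
$$
\mu_j\big(1+Ce^{-cw(z)}+Ce^{-c\,c_{j+1}}\one_{j<k-1}\big).
$$
By Lemma \ref{sparse}, the sums $\sum_{w\le\tau_1}w$ and $\sum_{w\ge1}e^{-cw}$ over $|z|\le n^3$ are bounded. By the same lemma, for $1\le j<k-1$ at most $C\log c_{j+1}$ sites have $j(z)=j$. Hence
\begin{equation}\label{onepeak}
\mu_k\langle e^{pt\lambda}\rangle\le C\pi_*\Xi^p .
\end{equation}

Now look at the $r$-neighborhood of $B$. If it contains exactly one value $a$ and no higher value, then $Z_B\le2e^{t\lambda}$, where $\lambda$ is its principal Dirichlet eigenvalue. By (\ref{onepeak}) and monotonicity in the domain, this case contributes at most $Cr^d\pi_*\Xi^p$. The cases of no value $\ge a$, of several values $a$ and none higher, and of a higher value contribute at most
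$$
t^Ce^{pta_{k-1}},\qquad t^Ce^{-2c_k+pta},\qquad t^C\sum_{j>k}e^{-c_j+pta_j},
$$
respectively. Each of these is $o(\pi_*\Xi^p)$. This proves the upper bound.

If $z\in B$ and $v(z+\cdot)=v^*$ on the support of $v^*$, then $Z_B\ge\tilde m_r(z,t)\ge\Xi/2$, by the decay of $\phi$. Some $z\in B$ has this property with probability at least $|B|\pi_*-|B|^2\mu_k^2\ge|B|\pi_*/2$. On the other hand, $Z_B\le\Xi/4$ with probability tending to one. This proves the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Let $L$ be arbitrary. Put $\NN=|\Lambda_L|\pi_*$ and $\Sigma=\sum_{x\in\Lambda_L}(m(x,t)-\langle m(x,t)\rangle)$. We claim that, if $2L+1\ge r$,
\begin{equation}\label{three}
\begin{gathered}
\langle|\Sigma|^{p_0}\rangle\le C\NN\Xi^{p_0},\qquad \langle\Sigma^2\rangle\ge c\NN\Xi^2,\\
\langle|\Sigma|^{p_1}\rangle\le C(\NN+\NN^{p_1/2})\Xi^{p_1}.
\end{gathered}
\end{equation}

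First replace $m$ by $\tilde m_r$. Partition $\Lambda_L$ into boxes with sides between $r$ and $2r$. They split into $4^d$ classes with independent masses, and all the masses are positively correlated by Harris' inequality. So (\ref{three}) follows from Lemma \ref{moments} and (F5).

Next write $m-\tilde m_r$ as the sum of $\tilde m_{2R}-\tilde m_R$ over $R=r,2r,4r,\dots$. Each term is a field with dependence range $4R$, and (\ref{trunc}) applies because $\beta>0$. By (F5), the centered error has $L^3$ norm at most $|\Lambda_L|^{1/2}e^{-r}$. Since $\pi_*\Xi\ge1$, this does not affect (\ref{three}).

If $2L+1<r$, we use a single box. Then (\ref{three}) holds with an extra factor $r^d$ in the upper bounds, and $\NN\le e^{-t}$.

Suppose that the stable limit law holds for some $\alpha\in(p_0,2)$, and fix $p\in(p_0,\alpha)$. Since $p>1$, the means in (\ref{law}) converge. So $Y=\Sigma/s(t)$ is bounded in $L^p$ and converges in law to a translate of $S_\alpha$. Along a subsequence of the times $t_k$, either $\NN\ge c$ or $\NN\to0$.

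If $\NN\ge c$, then (\ref{three}) gives $\|Y\|_{p_1}\le C\|Y\|_2$. Interpolating $2$ between $p$ and $p_1$, we get $\|Y\|_2\le C\|Y\|_p$. So the limit has finite variance, a contradiction.

If $\NN\to0$, the same interpolation and (\ref{three}) give $\langle|\Sigma|^p\rangle\ge c\NN\Xi^p$. Hence
$$
\|Y\|_{p_0}\le C\NN^{1/p_0-1/p}\|Y\|_p\to0 .
$$
When $2L+1<r$ there is an extra power of $r$, which is absorbed by $\NN\le e^{-t}$. So the limit is degenerate, again a contradiction. This proves Theorem \ref{counter}, with $\alpha_0=p_0$. \qed

\appendix
\section{Standard tools}

Let $v\ge0$, $E>\lambda$ and $G=(E-\HH)^{-1}$. Facts (F1)--(F4) follow from the random walk expansion of $G$, the variational principle and first order perturbation theory.

\begin{itemize}
\item[(F1)] $G$ is positive definite. Its entries are positive and increase with $v$, and the same holds, with non-negative entries, for Dirichlet resolvents; this gives the maximum principle. For $x\sim x'$, we have $G(x,z)\le(E+2d)G(x',z)$ and $\phi(x)\le(E+2d)\phi(x')$.
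\item[(F2)] For a set $D$ and $c>0$, the form inequality $c\one_D\le E-\HH$ is equivalent to $\|\one_DG\one_D\|\le1/c$.
\item[(F3)] Let $G^\perp$ be the inverse of $\lambda-\HH$ on $\phi^\perp$, extended by zero. Then $\partial_z\lambda=\phi(z)^2$, $\partial_z\phi(x)=G^\perp(x,z)\phi(z)$ and $\partial_zG(x,x)=G(x,z)^2$.
\item[(F4)] We have $\max v-2d\le\lambda\le\max v$, and $\lambda(v-w)\ge\lambda(v)-\sum_xw(x)\phi(x)^2$.
\item[(F5)] For independent centered $X_i$, $\mathrm E|\sum X_i|^p\le2\sum\mathrm E|X_i|^p$ if $1\le p\le2$ (von Bahr--Esseen). If $p>2$, then $\mathrm E|\sum X_i|^p\le C_p(\sum\mathrm E|X_i|^p+(\sum\mathrm EX_i^2)^{p/2})$ (Rosenthal). For $p\le1$ one uses the subadditivity of $|x|^p$.
\item[(F6)] For each $t$, let $X_1,\dots,X_n\ge0$ be i.i.d. Suppose that $n\mathrm P(X_1\ge u)\to u^{-\alpha}$ and $n\mathrm P(X_1\ge u)\le Cu^{-\alpha}$ for all $u>0$. Then $\sum_i(X_i-\mathrm E[X_ic_\alpha(X_i)])\Rightarrow S_\alpha$. This is the classical criterion \cite[Chapter IV]{pet}, the truncated moments converging by dominated convergence. Splitting each $X_i$ at $1$ and using (F5) shows that the moments of order $p<\alpha$ are bounded.
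\end{itemize}

We also use the BK inequality: under a finite product measure, two events occur disjointly with probability at most the product of their probabilities \cite{vdbk,agh}. Finally, we use two planar facts \cite{kes}. A square has either a nearest neighbor crossing of one color, or a $*$-crossing of the other color in the other direction. The external boundary of a finite connected subset of $\Z^2$ is $*$-connected. Here $*$-adjacency includes diagonal neighbors.

\begin{thebibliography}{99}
\bibitem{agh} R. Arratia, S. Garibaldi and A. W. Hales. The van den Berg--Kesten--Reimer operator and inequality for infinite spaces. \emph{Bernoulli} 24 (2018), 433--448.
\bibitem{bbm} G. Ben Arous, L. Bogachev and S. Molchanov. Limit theorems for sums of random exponentials. \emph{Probab. Theory Related Fields} 132 (2005), 579--612.
\bibitem{bmr1} G. Ben Arous, S. Molchanov and A. F. Ram\'\i rez. Transition from the annealed to the quenched asymptotics for a random walk on random obstacles. \emph{Ann. Probab.} 33 (2005), 2149--2187.
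\bibitem{bmr2} G. Ben Arous, S. Molchanov and A. F. Ram\'\i rez. Transition asymptotics for reaction-diffusion in random media. In \emph{Probability and Mathematical Physics}, CRM Proc. Lecture Notes 42 (2007), 1--40.
\bibitem{bmr3} G. Ben Arous, S. Molchanov and A. F. Ram\'\i rez. Stable limit laws and structure of the scaling function for reaction-diffusion in random environment. arXiv:1706.06666.
\bibitem{vdbk} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.
\bibitem{bk} M. Biskup and W. K\"onig. Eigenvalue order statistics for random Schr\"odinger operators with doubly-exponential tails. \emph{Comm. Math. Phys.} 341 (2016), 179--218; arXiv:1311.0395.
\bibitem{bok} J. Bourgain and C. Kenig. On localization in the continuous Anderson--Bernoulli model in higher dimension. \emph{Invent. Math.} 161 (2005), 389--426.
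\bibitem{gs} J. G\"artner and A. Schnitzler. Stable limit laws for the parabolic Anderson model between quenched and annealed behaviour. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 194--206; arXiv:1103.4848.
\bibitem{kab} Z. Kabluchko. Limit laws for sums of independent random products: the lattice case. arXiv:1003.1657.
\bibitem{kes} H. Kesten. \emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.
\bibitem{kky} K. Kim, U. Kim and J. Yi. Limit theorems for the one-dimensional parabolic Anderson model with white noise potential. arXiv:2609.19971.
\bibitem{pet} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{sz} A.-S. Sznitman. On the spectral gap in the Kac--Luttinger model and Bose--Einstein condensation. arXiv:2203.08123.
\end{thebibliography}

\end{document}
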